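\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{assumption}[thrm]{Assumption}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\qed{\hfill$\Box$\medskip}
\def\pf{\noindent\textbf{Proof:} }
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Necessary and Sufficient Conditions in Limit Theorems\\ for Critical Superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a critical superprocess $X$ with a general, possibly non-local, branching mechanism. We assume only that its mean semigroup, transformed by the principal eigenfunction $\phi$, converges to equilibrium from each point. No rate, no uniformity and no moment beyond the first is required. We first give necessary and sufficient conditions for Kolmogorov's estimate and Yaglom's theorem, for any given initial measure $\mu$. In particular, these two results hold with the classical scaling if and only if the averaged branching variance is positive and finite, and the process killed on a reference set survives $n$ steps with probability $o(n^{-2})$ when started on that set and $o(n^{-1})$ when started from $\mu$. We then extend Yaglom's theorem to all integrable test functions, and show that the conditional central limit theorem holds exactly when the asymptotic variance is finite. Finally, for local mechanisms with infinite variance, we prove a stable central limit theorem.
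\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\{Z_n\}$ be a critical Galton--Watson process with offspring variance $\sigma^2\in(0,\infty)$. Kolmogorov's estimate states that $nP(Z_n>0)\to2/\sigma^2$. Yaglom's theorem states that $Z_n/n$, given $Z_n>0$, is asymptotically exponential with mean $\sigma^2/2$; see \cite{AN}. Slack \cite{Sl1,Sl2} found the exact range of such results. The conditional law of $P(Z_n>0)Z_n$ has a non-degenerate limit if and only if the offspring generating function is $s+(1-s)^{1+\alpha}L(1-s)$, with $\alpha\in(0,1]$ and $L$ slowly varying. The limit $Z$ is then given by
\begin{equation}\label{zol}
\E e^{-\theta Z}=1-(1+\theta^{-\alpha})^{-1/\alpha},\qquad\theta>0 .
\end{equation}
There are similar characterizations for finitely many types \cite{Va1} and for continuous-state branching processes \cite{ILP}. Sufficient conditions for countably many types are given in \cite{TVD}.

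For age-dependent processes, a second mechanism of survival appears. Goldstein \cite{Go} proved the two classical results for Bellman--Harris processes whose lifetime tail is $o(t^{-2})$. Vatutin \cite{Va2,Va3} showed that heavier tails produce different limits, because a few long-lived individuals can keep the population alive. See also Sagitov \cite{Sa}.

Branching Markov processes on general spaces are treated by Asmussen and Hering \cite{AH}, and superprocesses with constant quadratic branching by Evans and Perkins \cite{EP}. Ren, Song and Zhang \cite{RSZ} proved Kolmogorov's estimate, Yaglom's theorem and a conditional central limit theorem for superprocesses with spatially dependent local branching. They assumed bounded second moments and an intrinsically ultracontractive motion. Ren, Song and Sun gave spine proofs of the first two results \cite{RSS1} and treated stable branching \cite{RSS2}. The most general versions of these two results that we know are those of Horton, Kyprianou, Mart\'in-Ch\'avez, Powell and Rivero \cite{HKMPR}, for non-local branching with bounded second moments, and of Cardona-Tob\'on, Kyprianou and Mart\'in-Ch\'avez \cite{CKM}, for non-local branching with infinite variance. These papers also cover particle systems, which we do not consider; see \cite{HP} for the genealogy in that case. The papers \cite{RSZ,RSS1,RSS2,HKMPR,CKM} all give sufficient conditions, and all require the normalized mean semigroup to converge uniformly in the starting point.

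In this paper we assume only pointwise convergence, and we obtain conditions that are necessary and sufficient. Uniformity cannot simply be deleted from the earlier theorems, since mass may survive by staying for a long time in a remote part of the space (Example \ref{ex4}). We show that this is the only obstruction besides a failure of regular variation. The criterion combines a condition of Slack's type with one of Goldstein's type. We also prove the central limit theorem of \cite{RSZ} under a necessary and sufficient condition on the variance, and we prove a stable counterpart. Stable central limit theorems were known for supercritical super Ornstein--Uhlenbeck processes \cite{RSSZ}; we know of none for critical superprocesses conditioned on survival.

The earlier proofs show that the survival probability is uniformly close to a multiple of the eigenfunction. In our setting it need not even be integrable against the eigenmeasure. We measure a function instead by the total flux that it sends into a fixed set, and we prove a Doeblin-type contraction for this nonlinear functional. Small sets and splitting are taken from the theory of Harris chains \cite{MT,Nu}. The functional equation behind our converse is in the spirit of \cite{Sl2}, and the decomposition in the central limit theorems is that of \cite{RSZ}.

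\subsection{Superprocesses and assumptions}

Let $E$ be a Lusin space and let $\xi$ be a Borel right process on $E$, possibly with finite lifetime. We write $\mu(f)=\int f\,d\mu$. Let $X=\{X_t,t\ge0;\P_\mu\}$ be the superprocess with spatial motion $\xi$ and with the general branching mechanism of \cite[Chapter 2]{Li},
\[
-a(x)f(x)-\gamma(x,f)+b(x)f(x)^2+\int\big(e^{-\omega(f)}-1+\omega(\{x\})f(x)\big)H(x,d\omega).
\]
Here $a$ and $b\ge0$ are bounded Borel functions, $\gamma$ is a bounded kernel on $E$, and $H$ is a kernel from $E$ to the non-zero finite measures on $E$ with
\[
\sup_x\int\big[\omega(1)\wedge\omega(1)^2+\omega(E\setminus\{x\})\big]H(x,d\omega)<\infty .
\]
The branching is \emph{local} if $\gamma=0$ and $H(x,\cdot)$ is carried by the multiples of $\delta_x$. For Borel $f:E\to[0,\infty]$, the cumulant and mean semigroups are defined by
\[
\P_\mu e^{-X_t(f)}=e^{-\mu(V_tf)},\qquad \P_\mu X_t(f)=\mu(T_tf).
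\]
Put $v_t=V_t\infty$. Then $v_t$ is non-increasing in $t$ and $\P_\mu(X_t=0)=e^{-\mu(v_t)}$. With $G(u)=e^{-|u|}-1+|u|$, set
\[
\psi(x,f)=b(x)f(x)^2+\int G(\omega(f))H(x,d\omega),\qquad
A(x,f)=2b(x)f(x)^2+\int\omega(f)^2H(x,d\omega).
\]
In the local case we also write $\psi(x,f(x))$ for $\psi(x,f)$. The following is our only standing assumption.

\begin{assumption}\label{ass}
There are a Borel function $\phi:E\to(0,\infty)$ and a measure $\nu$ such that $\nu(\phi)=1$, $T_t\phi=\phi$ and $\nu T_t=\nu$ for all $t$. Moreover, with $Q_tg=\phi^{-1}T_t(\phi g)$ and $\pi=\phi\nu$,
\[
d_t(x):=\sup_{0\le g\le1}|Q_tg(x)-\pi(g)|\longrightarrow0\quad\text{as }t\to\infty,\text{ for each }x\in E .
\]
\end{assumption}

The Markov semigroup $Q_t$ is that of the spine. The function $\phi$ may be unbounded and the measure $\nu$ may be infinite. Throughout, $\mu$ is a finite measure with $0<\mu(\phi)<\infty$, and $\hat\mu=\phi\mu/\mu(\phi)$.

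Our criterion has two parts. The first concerns small initial data. For $\lambda>0$ put
\[
m_t(\lambda)=\nu(V_t(\lambda\phi)),\qquad \tau(\lambda)=\inf\{t:\ m_t(\lambda)\le\lambda/2\}.
\]
We say that \textbf{(R)} holds if $\tau$ is finite and regularly varying at $0$ with index $-\alpha$ for some $\alpha\in(0,1]$. In that case, by \cite[Theorem 1.5.12]{BGT}, the relation
\begin{equation}\label{defp}
\tau(p(t))\sim(2^\alpha-1)t,\qquad t\to\infty,
\end{equation}
determines, up to asymptotic equivalence, a function $p$ that is regularly varying with index $-1/\alpha$. Proposition \ref{prop} computes $\tau$ and $p$ from the averaged quantities
\[
\Psi(z)=\nu(\psi(\cdot,z\phi)),\qquad\sigma^2=\nu(A(\cdot,\phi)).
\]

The second part concerns survival away from a fixed set. A Borel set $K$ with $0<\nu(K)<\infty$ is a \emph{reference set} if, for some integer $k\ge1$ and some $\delta\in(0,1)$, the following inequalities hold on $K$:
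\begin{equation}\label{ref}
v_k\le\phi/\delta,\qquad V_kf\ge\delta\,\nu(f)\,\phi\quad\text{for all }0\le f\le\phi1_K .
\end{equation}
Reference sets exist as soon as some $v_t$ is finite on a set of positive $\nu$-measure (Lemma \ref{exist}). For local branching, $V_kf\ge cT_kf$ when $f$ is bounded, with $c>0$ depending on $k$ and the bound. Hence, in the setting of \cite{RSZ}, every compact set of positive measure is a reference set. Define
\[
w_0=\infty,\qquad w_{n+1}=V_1(1_{K^c}w_n),\qquad\rho_n=\nu(1_Kw_n).
\]
If all the mass in $K$ is removed at each of the times $1,2,\dots$, then the process started from $\mu$ survives the $n$th removal with probability $1-e^{-\mu(w_n)}$. Finally, consider the Markov chain with kernel $Q_1$ and initial law $\hat\mu$. Let $\Gamma_K$ be the law of its position at its first visit to $K$ at a positive time.

\subsection{Main results}

Put $\P_{t,\mu}=\P_\mu(\,\cdot\mid X_t\ne0)$. We write $Y_t\Rightarrow Y$ if the law of $Y_t$ under $\P_{t,\mu}$ converges weakly to that of $Y$ as $t\to\infty$.

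\begin{thrm}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $\P_\mu(X_t\ne0)\to0$, and $\P_\mu(X_t\ne0)X_t(\phi)\Rightarrow Y$ for some $Y$ with values in $(0,\infty)$.
\item[(b)] (R) holds and $\P_\mu(X_t\neq0)\sim\mu(\phi)p(t)$.
\item[(c)] (R) holds, reference sets exist, and each of them satisfies
\begin{equation}\label{crit}
\rho_n=o\big(p(n)/n\big)\qquad\text{and}\qquad\mu(w_n)=o\big(p(n)\big).
\end{equation}
\item[(d)] (R) holds, and \eqref{crit} holds for one reference set $K$ with $\Gamma_K\le C\pi$ for some $C<\infty$.
\end{itemize}
\end{thrm}

\begin{remark}\label{rem}
{\rm Assume (R). If the first condition in \eqref{crit} holds for one reference set $K$, then Lemma \ref{suff} gives (b) for the initial measure $1_K\nu$, so this condition holds for every reference set. It is therefore necessary and sufficient for (a) to hold for at least one initial measure. If $K=\{o\}$ and $\mu=\delta_o$, then (d) reduces to the single requirement $w_n(o)=o(p(n)/n)$.}
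\end{remark}

\begin{prop}\label{prop}
Suppose that $0<\Psi(1)<\infty$ and that one of the following holds:
\begin{itemize}
\item[(U1)] $\lim_n\limsup_{z\to0}\nu(\psi(\cdot,z\phi1_{B_n}))/\Psi(z)=0$ whenever $B_n\downarrow\emptyset$;
\item[(U2)] $d_t\to0$ uniformly and, for each $s$, $V_s(\lambda\phi)/(\lambda\phi)\to1$ uniformly as $\lambda\to0$.
\end{itemize}
Then $\tau(\lambda)\sim\int_{\lambda/2}^\lambda dz/\Psi(z)$ as $\lambda\to0$. Consequently (R) holds if and only if $\Psi$ is regularly varying at $0$ with index $1+\alpha$, and then $\alpha t\Psi(p(t))\sim p(t)$. If $0<\sigma^2<\infty$, then (U1) and (R) hold, with $\alpha=1$ and $p(t)\sim2/(\sigma^2t)$.
\end{prop}

For the classical scaling we obtain an explicit criterion, with no prior assumption on the branching.

\begin{cor}\label{cor}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $t\P_\mu(X_t\ne0)$ has a limit in $(0,\infty)$, and $t^{-1}X_t(\phi)\Rightarrow Y$ for some $Y$ with values in $(0,\infty)$.
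\item[(ii)] $0<\sigma^2<\infty$, reference sets exist, and each of them satisfies $\rho_n=o(n^{-2})$ and $\mu(w_n)=o(n^{-1})$.
\end{itemize}
In this case the limit in (i) is $2\mu(\phi)/\sigma^2$, and $Y$ is exponential with mean $\sigma^2/2$.
\end{cor}

In the next three theorems we assume that the equivalent conditions of Theorem \ref{main} hold, and $Z$ has the law \eqref{zol}. For $f\in L^1(\nu)$ we shall see that $\P_{t,\mu}(X_t(|f|)=\infty)\to0$. Integrals that do not converge absolutely are set equal to zero.

\begin{thrm}\label{yag}
For every $f\in L^1(\nu)$, we have $\big(p(t)X_t(\phi),\,p(t)X_t(f)\big)\Rightarrow\big(Z,\,\nu(f)Z\big)$.
\end{thrm}

\begin{thrm}\label{clt}
Suppose that $0<\sigma^2<\infty$. Let $f\in L^1(\nu)$ satisfy $\int_0^s\nu(A(\cdot,T_r|f|))\,dr<\infty$ for all $s>0$, and put
\[
\sigma_f^2=\int_0^\infty\nu(A(\cdot,T_rf))\,dr .
\]
If $\sigma_f^2<\infty$, then
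\[
\big(t^{-1}X_t(\phi),\,t^{-1/2}X_t(f)\big)\Rightarrow\big(Y,\,\sigma_f\sqrt Y\,\mathcal N\big),
\]
where $Y$ is exponential with mean $\sigma^2/2$ and $\mathcal N$ is an independent standard normal variable. If $\sigma_f^2=\infty$, then $t^{-1/2}|X_t(f)|\to\infty$ in $\P_{t,\mu}$-probability.
\end{thrm}

The hypothesis on $T_r|f|$ holds if $|f|\le C\phi$. In the setting of \cite{RSZ} it holds whenever $\nu(f^2)<\infty$, which is the class considered there.

\begin{thrm}\label{stable}
Suppose that the branching is local, that $0<\Psi(1)<\infty$, and that for some function $\eta$,
\begin{equation}\label{eta}
\psi(\cdot,z\phi)/\Psi(z)\longrightarrow\eta\,\phi^{1+\alpha}\quad\text{in }L^1(\nu),\text{ as }z\to0 .
\end{equation}
Define $z_t$ by $\Psi(z_t)=p(t)$. Let $f\in L^1(\nu)$, and suppose that $\psi(x,zT_r|f|(x))/\Psi(z)$ converges in $L^1((0,s)\times E,dr\,\nu(dx))$ as $z\to0$, for each $s>0$.
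\begin{itemize}
\item[(i)] If $\psi(x,z|T_rf(x)|)/\Psi(z)$ converges in $L^1((0,\infty)\times E,dr\,\nu(dx))$, then
\[
\big(p(t)X_t(\phi),\,z_tX_t(f)\big)\Rightarrow\big(Z,\,Z^{1/(1+\alpha)}S\big),
\]
where $S$ is independent of $Z$ and $\E e^{i\theta S}=\exp\int_0^\infty\nu\big(\eta\,(-i\theta T_rf)^{1+\alpha}\big)dr$.
\item[(ii)] If $\int_0^\infty\nu(\eta|T_rf|^{1+\alpha})\,dr=\infty$, then $z_t|X_t(f)|\to\infty$ in $\P_{t,\mu}$-probability.
\end{itemize}
\end{thrm}

If $\psi(x,z)=c(x)z^{1+\alpha}$, then the hypotheses on $f$ only say that certain integrals are finite, and exactly one of (i) and (ii) applies. In general, (i) applies whenever $|T_rf|\le Ce^{-\eps r}\phi$ for all $r\ge0$. We do not prove Theorem \ref{stable} for non-local branching, and we do not describe the limits that arise when \eqref{crit} fails.

\subsection{Examples}

In the first two examples we assume (R). We use two elementary bounds from Subsection \ref{ss:ref}. Write $Q^Kg=Q_1(1_{K^c}g)$, so that $(Q^K)^n1$ is the probability that the spine avoids $K$ at times $1,\dots,n$. Then
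\begin{equation}\label{easy}
w_{n+j}\le\phi\,(Q^K)^n(v_j/\phi),\qquad n\rho_{2n}\le\nu(w_n).
\end{equation}

\begin{example}{\rm
Suppose that $d_t\to0$ uniformly and that $v_j\le C\phi$ for some $j$. Then $(Q^K)^n1$ decays exponentially and uniformly, so \eqref{crit} holds for every $\mu$. This covers the setting of \cite{RSZ}. It also covers the Perron--Frobenius conditions of \cite{HKMPR,CKM}, provided that some $v_t$ is bounded.}
\end{example}

\begin{example}{\rm
Suppose that $v_t\le Cp(t)\phi$ for large $t$. Then \eqref{easy} with $j=n$ gives \eqref{crit} for every $\mu$, however slowly the spine mixes. For instance, let $\xi$ be any conservative process that converges in total variation to an invariant probability from each point. Take local branching with $a=0$, $\inf b>0$ and $\sigma^2<\infty$. Then $\phi=1$ and $v_t\le1/(t\inf b)$.}
\end{example}

\begin{example}{\rm
Take the model of \cite{RSZ} with its Assumptions 1.1 and 1.3, but without intrinsic ultracontractivity. Thus $T_t$ has a strictly positive, continuous Hilbert--Schmidt kernel with respect to a measure $\mathfrak m$, and both $\phi$ and $d\nu/d\mathfrak m$ lie in $L^2(\mathfrak m)$. Assumption \ref{ass} holds by Doob's theorem. Suppose that $\sigma^2<\infty$ and that $v_j\in L^2(\mathfrak m)$ for some $j$.

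The operator $f\mapsto T_1(1_{K^c}f)$ is compact and positive. If its spectral radius $r$ is positive, then the Krein--Rutman theorem gives an eigenfunction $f>0$, and $r\nu(f)=\nu(1_{K^c}f)<\nu(f)$. Hence $r<1$. By \eqref{easy}, $w_n$ decays exponentially in $L^2(\mathfrak m)$, and therefore also locally uniformly. So \eqref{crit} holds for all $\mu$ with compact support. This applies to the motion generated by $\Delta-|x|^\beta$ on $\mathbb R^d$ for every $\beta>0$, if $\inf b>0$. Intrinsic ultracontractivity requires $\beta>2$.}
\end{example}

\begin{example}\label{ex4}{\rm
Let $E=[0,\infty)$ and $\beta>1$. The motion goes towards $0$ at unit speed, waits there for an exponential time with mean one, and then jumps to a point with density $(\beta-1)(1+y)^{-\beta}$. Take the mechanism $-a(x)z+z^2$, with $a(x)=-1/(1+x)$ for $x>0$ and $a(0)=1/\beta$. Then $\phi(x)=1/(1+x)$ is invariant. The spine is a process of the same kind, with jump density $\beta(1+y)^{-\beta-1}$. This density has finite mean, so Assumption \ref{ass} holds. Moreover $\sigma^2=2\pi(\phi)<\infty$, and $v_t\le1/(1-e^{-t})$ by comparison with the mechanism $-z+z^2$.

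The measure $\nu$ has an atom at $0$ and a bounded density on $(0,1]$, and $K=[0,1]$ is a reference set with $k=3$. Outside $K$ the motion is deterministic, and it cannot reach $0$ without being in $K$ at an integer time. Hence $w_n(x)=0$ for $1<x\le n+1$, and
\[
w_n(x)=\phi(x)\Big/\int_{x-n}^x\phi(y)\,dy\qquad\text{for }x>n+1 .
\]
This is at most $1/n$, and it is at least $1/(2n)$ for $x>2n$. The function $w_{n+1}$ is comparable to $T_1(1_{K^c}w_n)$. For $x\in K$, the density of $T_1(x,\cdot)$ on $(1,\infty)$ is $O(y^{-\beta})$, and it has exactly this order for $x=0$. Therefore $\rho_n\asymp n^{-\beta}$. If $\beta>2$, then Corollary \ref{cor}(i) holds for $\mu=1_K\nu$. If $1<\beta\le2$, then it fails for every initial measure.}
\end{example}

\section{Preliminaries}

\subsection{The cumulant semigroup}

We use two standard representations; see \cite[Section 2.1 and Theorem 2.23]{Li}. First, there are kernels $\ell_t$ and $L_t$ such that
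\begin{equation}\label{can}
V_tf(x)=\ell_t(x,f)+\int(1-e^{-\omega(f)})L_t(x,d\omega),\qquad
T_tf(x)=\ell_t(x,f)+\int\omega(f)L_t(x,d\omega).
\end{equation}
Second, wherever $T_tf(x)<\infty$,
\begin{equation}\label{mild}
D_tf(x):=\int G(\omega(f))L_t(x,d\omega)=T_tf(x)-V_tf(x)=\int_0^tT_{t-r}[\psi(\cdot,V_rf)](x)\,dr .
\end{equation}
Both extend from bounded to arbitrary $f\ge0$ by monotone convergence. On $(0,\infty)$ the function $G$ is increasing and convex, and $G(u)/u^2$ is decreasing.

Put $U_tg=\phi^{-1}V_t(\phi g)$ and $\bar v_t=v_t/\phi=U_t\infty$. By \eqref{can}, $U_t$ is monotone, concave and subadditive, and $U_t\le Q_t$. Also $Q_t-U_t$ is monotone, and $U_t(\lambda g)/\lambda\uparrow Q_tg$ as $\lambda\downarrow0$. It follows that $U_t(g+g')\le U_tg+Q_tg'$, so $U_t$ is a contraction for the $L^1(\pi)$ distance. Write $\Psi[g]=\nu(\psi(\cdot,\phi g))$. Integrating \eqref{mild} gives
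\begin{equation}\label{ode}
m_t(\lambda)=\pi(U_t\lambda)=\lambda-\int_0^t\Psi[U_r\lambda]\,dr .
\end{equation}
Thus $m_t(\lambda)$ is continuous and non-increasing in $t$. It is non-decreasing, concave and $1$-Lipschitz in $\lambda$. Hence $\tau$ is non-increasing, and $\tau(\lambda)\to\infty$ as $\lambda\to0$.

\begin{lemma}\label{flat}
For every probability measure $\chi$ on $E$, as $\lambda\to0$ and $t\to\infty$,
\begin{align}
\sup_{0\le g\le\lambda}\big|\chi(U_tg)-m_t(\pi(g))\big|&=o(\lambda),\label{f1}\\
\sup_{t'\ge0}\big|m_{t'+t}(\lambda)-m_t(m_{t'}(\lambda))\big|&=o(\lambda).\label{f2}
\end{align}
\end{lemma}

\pf Fix $s$ and put $e=d_s+1-U_s\lambda/\lambda\le2$. For $0\le g\le\lambda$ we have $0\le Q_sg-U_sg\le\lambda-U_s\lambda$, and so $|U_sg-\pi(g)|\le\lambda e$. Apply this to $U_{t-s}g$, and also integrate the result against $\pi$. We get
\begin{equation}\label{f0}
|U_tg-\pi(U_tg)|\le\lambda(e+\pi(e)),\qquad t\ge s .
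\end{equation}
Applying it instead to $g$ and to the constant $\pi(g)$ gives $\pi(|U_sg-U_s\pi(g)|)\le2\lambda\pi(e)$. By contraction, $|\pi(U_tg)-m_t(\pi(g))|\le2\lambda\pi(e)$ for $t\ge s$. Now $e\to d_s$ pointwise as $\lambda\to0$, and $d_s\to0$ as $s\to\infty$. This proves \eqref{f1}. Taking $\chi=\pi$ and $g=U_{t'}\lambda$ gives \eqref{f2}.\qed

Put $h_c(\theta)=(\theta^{-\alpha}+c)^{-1/\alpha}$, with $h_c(0)=0$.

\begin{lemma}\label{avg}
Assume (R). Suppose that $s_t/t\to c\in(0,\infty)$, that $0\le g_t\le Mp(t)$ for a constant $M$, and that $\pi(g_t)/p(t)\to\theta$. Then, for every probability measure $\chi$,
\[
\chi(U_{s_t}g_t)/p(t)\longrightarrow h_c(\theta).
\]
In particular,
\begin{equation}\label{lower}
\liminf_{t\to\infty}\bar v_t(x)/p(t)\ge1\qquad\text{for every }x\in E .
\end{equation}
\end{lemma}

\pf Put $\tilde m_t(c,\theta)=m_{ct}(\theta p(t))/p(t)$. By \eqref{f1} and monotonicity, it suffices to show that $\tilde m_t(c,\theta)\to h_c(\theta)$ for $c,\theta>0$. By \eqref{defp},
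\[
c_j(t):=t^{-1}\sum_{i=1}^j\tau(2^i\theta p(t))\longrightarrow\theta^{-\alpha}(1-2^{-j\alpha}).
\]
Since $m_{\tau(\lambda)}(\lambda)=\lambda/2$, repeated use of \eqref{f2} gives $\tilde m_t(c_j(t),2^j\theta)\to\theta$. Therefore, if $c>\theta^{-\alpha}$, then $\limsup_t\tilde m_t(c,M)\le\theta$ for every $M$. If $c<\theta^{-\alpha}$, then $\liminf_t\tilde m_t(c,M)\ge\theta$ for large $M$. So the upper and lower limits of $\tilde m_t(c,M)$ both tend to $c^{-1/\alpha}$ as $M\to\infty$. By \eqref{f2} again,
\[
|\tilde m_t(c,\theta)-\tilde m_t(\theta^{-\alpha}+c,M)|\le|\theta-\tilde m_t(\theta^{-\alpha},M)|+o(1).
\]
Let $t\to\infty$ and then $M\to\infty$ to obtain the claim. For \eqref{lower}, use $\bar v_t\ge U_t(\theta p(t))$ and let $\theta\to\infty$.\qed

\subsection{Reference sets and the killed process}\label{ss:ref}

We use the small set theorem \cite[Theorem 5.2.1]{MT} in the following form. Let $P$ be a sub-Markov kernel such that $\sum_nP^n(x,B)>0$ for all $x$ whenever $\pi(B)>0$. Then every set of positive $\pi$-measure contains a set $K$ with $\pi(K)>0$ such that $P^n(x,dy)\ge\delta\pi(dy)$ on $K\times K$, for some $n\ge1$ and $\delta>0$.

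\begin{lemma}\label{exist}
If $\nu(v_j<\infty)>0$ for some integer $j$, then a reference set exists.
\end{lemma}

\pf Define
\[
Pg(x)=\phi(x)^{-1}\Big[\ell_j(x,\phi g)+\int e^{-\omega(\phi)}\omega(\phi g)L_j(x,d\omega)\Big].
\]
The measure $P(x,\cdot)$ is equivalent to $Q_j(x,\cdot)$, so the small set theorem applies. Choose $K$ inside $\{\bar v_j\le M,\ \phi\ge1/M\}$, with $M$ large. Since $1-e^{-u}\ge ue^{-u}$, we have $U_jg\ge Pg$ for $0\le g\le1$, and hence $U_{jn}g\ge P^ng$. This gives \eqref{ref} with $k=jn$, after decreasing $\delta$.\qed

Now fix a reference set $K$. Write $Q=Q_1$ and $\kappa=\delta\pi(K)$. By \eqref{ref},
\begin{equation}\label{minor}
Q_k(x,dy)\ge\delta\pi(dy)\ \text{ on }K\times K,\qquad
U_kg\ge\delta^2\pi(g)1_K\ \text{ for }0\le g\le\delta^{-1}1_K .
\end{equation}
From any initial law, the $Q$-chain is in $K$ at some deterministic time with probability at least $\pi(K)/2$. Iterating this shows that $(Q^K)^n1\to0$ pointwise.

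\begin{lemma}\label{subset}
For any $\mu$, the set $K$ contains a reference set $K'$ with $\Gamma_{K'}\le C\pi$ for some $C<\infty$.
\end{lemma}

\pf Let $\pi_K=1_K\pi$ and $\tilde P=Q_k-\delta1_K\otimes\pi_K\ge0$. Split the $Q_k$-chain as in \cite{Nu}: at each visit to $K$ it regenerates with probability $\kappa$, and its next position is then drawn independently from $\pi_K/\pi(K)$. The occupation measure before the first regeneration is $\zeta=\sum_{j\ge0}\hat\mu\tilde P^j$, and $\zeta(K)\le1/\kappa$. Since $\pi=\pi\tilde P+\kappa\pi_K$, each later cycle has occupation measure at most $\pi/(\kappa\pi(K))$.

Let $K'\subset K$ with $\pi(K')>0$; this is again a reference set. Each later cycle starts in $K'$ with probability $\pi(K')/\pi(K)$. So the occupation measure of the $Q_k$-chain, before its first visit to $K'$ at a positive time, is at most $\zeta+C\pi$. Hence
\[
\Gamma_{K'}\le\zeta'+kC\pi,\qquad\text{where }\zeta'=\sum_{i=1}^k\zeta Q_i .
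\]
The measure $\zeta'$ does not depend on $K'$. We claim that it is $\sigma$-finite. Indeed, $\zeta Q_k\le\zeta+\pi/\pi(K)$, so $\zeta Q_{kl}(K)<\infty$ for every $l$. Thus $\zeta Q_i$ is finite on each set $\{Q_{kl-i}1_K>\pi(K)/2\}$, and these sets cover $E$. By the Lebesgue decomposition, we can choose $K'$ so that $\zeta'\le M\pi$ on $K'$ for some $M$.\qed

Write $F=U_1$ and $Wg=F(1_{K^c}g)$. Then $\bar w_n:=w_n/\phi=W^n\infty$ is non-increasing in $n$, and $\rho_n=\pi(1_K\bar w_n)$. Subadditivity gives
\begin{equation}\label{split}
Fg\le Wg+Q(1_Kg),\qquad W(g+g')\le Wg+Q^Kg' .
\end{equation}
Our main tool is the functional
\[
\Phi(g)=\sum_{i\ge0}\pi(1_KW^ig),\qquad g:E\to[0,\infty].
\]
It is monotone and subadditive, and $\Phi(\bar w_n)=\bar\rho_n:=\sum_{i\ge n}\rho_i$. Since $\pi(1_Kg)+\pi(Wg)\le\pi(g)$, we have $\Phi(g)\le\pi(g)$. Then \eqref{split} gives $\Phi(Fg)\le\Phi(Wg)+\pi(1_Kg)=\Phi(g)$. In summary,
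\begin{equation}\label{Phi}
\pi(1_Kg)\le\Phi(g)\le\pi(g),\qquad\Phi(Fg)\le\Phi(g).
\end{equation}
The bounds \eqref{easy} follow from $W\le Q^K$ and from $\bar\rho_n\le\pi(\bar w_n)$.

The next lemma splits any function, after enough time, into a constant and a remainder with small flux.

\begin{lemma}\label{doeblin}
Let $j>k$ and $l\ge1$ be integers, and suppose that $\Phi(g)$ and $\bar\rho_{j-k}$ are finite. Then $F^{lj}g\le\lambda+R$ for a constant $\lambda\ge0$ and a function $R\ge0$ with
\[
\lambda\le l\big(\Phi(g)+l\bar\rho_{j-k}\big),\qquad\Phi(R)\le(1-\kappa)^l\Phi(g)+l\bar\rho_{j-k}.
\]
\end{lemma}

\pf Put $n=j-k$. By \eqref{split} and induction, $F^ng\le W^ng+\sum_{i<n}Q^{n-i}(1_KW^ig)$. Applying $F^k$ gives
\[
F^jg\le F^kW^ng+\sum_{i<n}Q^{n-i}Q^k(1_KW^ig).
\]
By \eqref{minor}, $Q^k(1_KW^ig)=\delta\pi(1_KW^ig)1_K+r_i$, where $r_i\ge0$ and $\pi(r_i)=(1-\kappa)\pi(1_KW^ig)$. Thus $F^jg\le\Phi(g)+R$, with $R=F^kW^ng+\sum_{i<n}Q^{n-i}r_i$. Since $W^ng\le\bar w_n$, \eqref{Phi} gives $\Phi(R)\le\bar\rho_n+(1-\kappa)\Phi(g)$. This is the case $l=1$. Iterate, using $F^j(\lambda+R)\le\lambda+F^jR$.\qed

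\subsection{Estimates on moments}

Replace $f\ge0$ by $zf$ in \eqref{mild}, divide by $z^2$, and let $z\downarrow0$. By monotone convergence,
\begin{equation}\label{var}
\int\omega(f)^2L_t(x,d\omega)=\int_0^tT_{t-r}[A(\cdot,T_rf)](x)\,dr .
\end{equation}
The left side is the variance of $X_t(f)$ under $\P_{\delta_x}$. By polarization, \eqref{var} holds $\nu$-a.e.\ for signed $f\in L^1(\nu)$ with $\int_0^t\nu(A(\cdot,T_r|f|))\,dr<\infty$. When the variance is infinite we use the following inequality, of the type of \cite{BE}.

\begin{lemma}\label{vbe}
Suppose that the branching is local. Let $Y$ have the transition law of $X$, with a random initial state whose mean measure is at most $C\nu$. If $f\in L^1(\nu)$ and $\int_0^t\nu(\psi(\cdot,T_r|f|))\,dr<\infty$, then
\[
\E\,G\big(Y_t(f)-Y_0(T_tf)\big)\le4C\int_0^t\nu\big(\psi(\cdot,|T_rf|)\big)\,dr .
\]
\end{lemma}

\pf The derivative $G'$ is odd, increasing, and concave on $[0,\infty)$. Hence
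\[
G(u+y)-G(u)-G'(u)y\le2G(y),\qquad u,y\in\mathbb R .
\]
This has two consequences. First, a martingale with $M_0=0$ satisfies $\E G(M_n)\le2\sum_j\E G(M_j-M_{j-1})$. Second, by Dynkin's formula, a centred infinitely divisible variable $S$ with L\'evy measure $\Pi$ and no Gaussian part satisfies $\E G(S)\le2\int G\,d\Pi$.

Let $\Delta=t/n$ and $M_j=Y_{j\Delta}(T_{t-j\Delta}f)-Y_0(T_tf)$. By \eqref{can}, each increment is conditionally a variable of the second kind. The mean measure of $Y$ is at most $C\nu$ at all times. So, with $[r]=\Delta\lfloor r/\Delta\rfloor$, \eqref{mild} gives
\[
\E G(M_n)\le4C\sum_{j<n}\nu\big(D_\Delta|T_{j\Delta}f|\big)\le4C\int_0^t\nu\big(\psi(\cdot,T_{r-[r]}|T_{[r]}f|)\big)\,dr .
\]
The function $T_{r-[r]}|T_{[r]}f|$ lies between $|T_rf|$ and $T_r|f|$, $\nu$-a.e. Its $L^1(\nu)$ distance from $|T_rf|$ is $\nu(|T_{[r]}f|)-\nu(|T_rf|)$. Since $r\mapsto\nu(|T_rf|)$ is monotone, this distance tends to $0$ as $n\to\infty$ for almost every $r$. Dominated convergence finishes the proof.\qed

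\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{suff}
Assume (R), and let $K$ be a reference set with $\rho_n=o(p(n)/n)$. Then $\bar v_N/p(N)\to1$ in $L^1(K,\pi)$ as $N\to\infty$.
\end{lemma}

\pf By Karamata's theorem, $\bar\rho_n=o(p(n))$. Put $\Phi_N=\Phi(\bar v_N)$. This is finite for $N\ge k$, because $W^i\bar v_N\le\bar w_i\wedge\delta^{-1}$ on $K$.

Fix $\eps\in(0,1/3]$ and $l\ge1$. Apply Lemma \ref{doeblin} to $g=\bar v_{\lfloor\eps N\rfloor}$ with $j=\lfloor\eps N/l\rfloor$. Put $n=N-\lfloor\eps N\rfloor-lj$, so that $n/N\to1-2\eps$. We obtain $\bar v_N\le F^n\lambda+F^nR$, where, by \eqref{Phi},
\begin{equation}\label{dec}
\lambda\le l\,\Phi_{\lfloor\eps N\rfloor}+o(p(N)),\qquad
\Phi(F^nR)\le(1-\kappa)^l\,\Phi_{\lfloor\eps N\rfloor}+o(p(N)).
\end{equation}

We first take $\eps=1/3$ and show that $\Phi_N=O(p(N))$. For any $M>0$, concavity gives
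\[
F^n\lambda\le\Big(1+\frac{\lambda}{Mp(N)}\Big)F^n(Mp(N)).
\]
By Lemma \ref{avg}, $\pi(F^n(Mp(N)))\le3^{1/\alpha}p(N)$ for large $N$. Hence, for large $N$,
\[
\Phi_N\le\big((1-\kappa)^l+3^{1/\alpha}l/M\big)\Phi_{\lfloor N/3\rfloor}+(3^{1/\alpha}+1)p(N).
\]
We have $p(\lfloor N/3\rfloor)/p(N)\to3^{1/\alpha}$. Choosing first $l$ and then $M$ large, we get
\[
\frac{\Phi_N}{p(N)}\le\frac12\,\frac{\Phi_{\lfloor N/3\rfloor}}{p(\lfloor N/3\rfloor)}+3^{1/\alpha}+1
\]
for large $N$. So $C:=\limsup_N\Phi_N/p(N)$ is finite.

Now let $\eps$ and $l$ be arbitrary. Then $\lambda=O(p(N))$ in \eqref{dec}. By Lemma \ref{avg} and \eqref{Phi},
\[
\limsup_{N\to\infty}\frac{\pi(1_K\bar v_N)}{p(N)}\le\pi(K)(1-2\eps)^{-1/\alpha}+(1-\kappa)^l\eps^{-1/\alpha}C .
\]
Letting $l\to\infty$ and then $\eps\to0$ shows that this upper limit is at most $\pi(K)$. Together with \eqref{lower}, this proves the lemma.\qed

\begin{lemma}\label{nec}
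In Theorem \ref{main}, (b) implies (c).
\end{lemma}

\pf For fixed $s$ we have $\P_\mu e^{-X_s(v_t)}=\P_\mu(X_{s+t}=0)\to1$. Therefore
\begin{equation}\label{ext}
X_s(v_t)\downarrow0\quad\P_\mu\text{-a.s., as }t\to\infty .
\end{equation}
So the set $\{\lim_tv_t>0\}$ is null for every $\hat\mu Q_s$, and hence for $\pi$. By Lemma \ref{exist}, reference sets exist. Fix one, and let $N\to\infty$ through the multiples of $k$. Put
\[
y=\bar v_N\wedge p(N),\qquad y'=\bar v_N-y .
\]

We first show that the excess $y'$ is negligible:
\begin{equation}\label{excess}
\hat\mu(F^jy')=o(p(N))\qquad\text{for }j=N\text{ and }j=3N .
\end{equation}
Write $j=cN$. By \eqref{lower}, $\pi(y)/p(N)\to1$, so Lemma \ref{avg} gives $\hat\mu(F^jy)/p(N)\to(1+c)^{-1/\alpha}$. By (b), $\hat\mu(\bar v_{N+j})/p(N)$ has the same limit. Hence
\[
\P_\mu\big[e^{-X_j(\phi y)}(1-e^{-X_j(\phi y')})\big]=e^{-\mu(\phi F^jy)}-e^{-\mu(v_{N+j})}=o(p(N)).
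\]
Split according to whether $X_j(\phi y)>M$, and use Markov's inequality. This gives
\[
\P_\mu\big[1-e^{-X_j(\phi y')}\big]\le\mu(\phi)p(N)/M+e^Mo(p(N)).
\]
Since $M$ is arbitrary, \eqref{excess} follows.

Put $g_i=W^iy'\le F^iy'$. By \eqref{split},
\begin{equation}\label{wbound}
\bar w_{N+i}\le W^i\bar v_N\le g_i+p(N)(Q^K)^i1 .
\end{equation}
Taking $i=N$ and using \eqref{excess}, we get $\mu(w_{2N})=o(p(N))$. By monotonicity and regular variation, this is the second condition in \eqref{crit}.

For the first condition, let $I$ be the set of multiples of $k$ in $[N,2N)$, and put $f_i=\pi(1_Kg_i)$. By telescoping, $\sum_{i\ge N}\pi(1_K(Q^K)^i1)\le\pi((Q^K)^N1)\to0$. So \eqref{wbound} gives
\[
(N/k)\rho_{3N}\le\sum_{i\in I}f_i+o(p(N)).
\]
It remains to show that the sum is $o(p(N))$. Suppose instead that $\delta^2\sum_{i\in I}f_i\ge\eps p(N)$ along a subsequence, for some $\eps>0$. Choose $c_i\in[0,\delta^2f_i]$ with $\sum_{i\in I}c_i=\eps p(N)$. Since $g_i\le\bar v_k\le1/\delta$ on $K$, \eqref{minor} gives $F^k(1_Kg_i)\ge c_i1_K$.

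Define $z_N=0$ and $z_{i+k}=F^kz_i+c_i1_K$ for $i\in I$. By concavity,
\[
F^k\Big(\frac{g_i+z_i}3\Big)\ge\frac{F^k(1_{K^c}g_i)+F^k(1_Kg_i)+F^kz_i}3\ge\frac{g_{i+k}+z_{i+k}}3 .
\]
Since $F^Ny'\ge g_N$, induction gives $F^{2N}y'\ge z_{2N}/3$. Put $u=\eps p(N)1_K$ and $\theta_i=c_i/(\eps p(N))$, so that $\sum_i\theta_i=1$. Concavity and induction also give $z_{2N}\ge\sum_{i\in I}\theta_iF^{2N-k-i}u$. Therefore
\[
F^{3N}y'\ge\frac13\sum_{i\in I}\theta_iF^{3N-k-i}u .
\]
All the exponents on the right lie in $[N,2N]$. By Lemma \ref{avg}, the lower limit of $\hat\mu(F^{3N}y')/p(N)$ along the subsequence is at least $h_2(\eps\pi(K))/3>0$. This contradicts \eqref{excess}.\qed

\noindent\textbf{Proof of Theorem \ref{main}:}
Lemma \ref{nec} shows that (b) implies (c), and Lemma \ref{subset} shows that (c) implies (d).

Assume (d). By \eqref{split} and induction on $j$,
\[
\bar v_N\le W^j\bar v_{N-j}+\sum_{i<j}(Q^K)^iQ(1_K\bar v_{N-1-i}).
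\]
Hence $\hat\mu(\bar v_N)\le\hat\mu(\bar w_j)+\Gamma_K(\bar v_{N-j})$. Take $j=\lfloor\eps N\rfloor$. By \eqref{crit}, Lemma \ref{suff} and the bound $\Gamma_K\le C\pi$,
\[
\limsup_{N\to\infty}\hat\mu(\bar v_N)/p(N)\le(1-\eps)^{-1/\alpha}.
\]
Let $\eps\to0$. The matching lower bound follows from \eqref{lower} and Fatou's lemma, and monotonicity extends the result to real $t$. This proves (b).

Put $q(t)=\P_\mu(X_t\ne0)/\mu(\phi)$. For $g\ge0$ we have
\begin{equation}\label{lap}
\P_{t,\mu}\big[1-e^{-X_t(\phi g)}\big]=\frac{1-\exp\{-\mu(\phi)\hat\mu(U_tg)\}}{\mu(\phi)q(t)} .
\end{equation}
If (b) holds, take $g=\theta p(t)$. By Lemma \ref{avg}, the right side tends to $h_1(\theta)$. So $p(t)X_t(\phi)\Rightarrow Z$. Since $h_1(0+)=0$ and $h_1(\infty)=1$, the variable $Z$ takes values in $(0,\infty)$. This proves (a).

Finally, assume (a), and put $h(\theta)=1-\E e^{-\theta Y/\mu(\phi)}$. Then $0<h<1$ on $(0,\infty)$ and $h(\infty)=1$. By \eqref{lap} and \eqref{f1},
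\begin{equation}\label{hlim}
m_t(\theta q(t))/q(t)\longrightarrow h(\theta),
\end{equation}
locally uniformly in $\theta$. By \eqref{f2}, $m_{nt}(\theta q(t))/q(t)$ converges to the $n$th iterate $h^{\circ n}(\theta)$.

Let $r\le1$ be a limit point of $q(nt)/q(t)$, where $n\ge2$. We have $U_{nt}(\theta q(t))\le\bar v_{nt}$ and $\hat\mu(\bar v_{nt})\sim q(nt)$. So \eqref{f1} gives $r\ge h^{\circ n}(\theta)>0$. Now \eqref{hlim}, at time $nt$, gives $h^{\circ n}(\theta)=rh(\theta/r)$. Letting $\theta\to\infty$, we find $r=h^{\circ(n-1)}(1)<1$. Thus $q(nt)/q(t)$ has a limit in $(0,1)$ for every $n\ge2$. Since $q$ is monotone, it is regularly varying \cite[Section 1.10]{BGT}, with index $-1/\alpha$ for some $\alpha\in(0,\infty)$. It follows that
\[
m_{ct}(\theta q(t))/q(t)\longrightarrow\tilde h_c(\theta):=c^{-1/\alpha}h(c^{1/\alpha}\theta).
\]
By \eqref{f2}, $\tilde h_c(h(\theta))=\tilde h_{c+1}(\theta)$. Letting $\theta\to\infty$ gives $c^{-1/\alpha}h(c^{1/\alpha})=(c+1)^{-1/\alpha}$. Hence $h=h_1$ and $\tilde h_c=h_c$.

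By \eqref{mild}, $(\lambda-m_t(\lambda))/\lambda^2$ is non-increasing in $\lambda$. So $(\theta-h_1(\theta))/\theta^2$ is non-increasing in $\theta$. It is asymptotic to $\theta^{\alpha-1}/\alpha$ at $0$, and therefore $\alpha\le1$. Lastly, $h_c(1)$ is strictly decreasing in $c$ and equals $1/2$ at $c=2^\alpha-1$. So $\tau(q(t))\sim(2^\alpha-1)t$. Since $\tau$ is monotone and $q$ is regularly varying, (R) holds and $q\sim p$. This is (b).\qed

\subsection{Proofs of Proposition \ref{prop} and Corollary \ref{cor}}

\noindent\textbf{Proof of Proposition \ref{prop}:}
Put $J(g)=\Psi[g]^{1/2}$. Since $G(u)/u^2$ decreases, $\sqrt G$ is subadditive. By Minkowski's inequality, $J$ is subadditive, and so $|J(g)-J(g')|\le J(|g-g'|)$. Also $cJ(g)\le J(cg)\le\sqrt c\,J(g)$ for $0\le c\le1$.

Fix a small $\eps>0$. Choose $s$ so large that $\pi(d_s)<\eps$ and the set $B=\{d_s>\eps\}$ satisfies
\[
\limsup_{\lambda\to0}J(\lambda1_B)/J(\lambda)\le\eps .
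\]
Then choose $\lambda_0$ so small that $B'=\{U_s\lambda_0<(1-\eps)\lambda_0\}$ satisfies the same bound. Under (U1) this is possible because both families of sets decrease to $\emptyset$. Under (U2) the sets are eventually empty.

Let $\lambda$ be small and $r\ge s$. By \eqref{f0}, $|U_r\lambda-m_r(\lambda)|$ is at most $4\eps\lambda$ outside $B\cup B'$, and it is at most $\lambda$ everywhere. Hence
\[
|J(U_r\lambda)-J(m_r(\lambda))|\le(2\sqrt\eps+3\eps)J(\lambda).
\]
For $r\le\tau(\lambda)$ we have $J(m_r(\lambda))\ge J(\lambda)/2$. So, by \eqref{ode},
\[
-\partial_rm_r(\lambda)=(1+O(\sqrt\eps))\,\Psi(m_r(\lambda))\qquad\text{for a.e. }r\in[s,\tau(\lambda)].
\]
Since $m_s(\lambda)\sim\lambda$ and $\tau(\lambda)\to\infty$, integration gives $\tau(\lambda)\sim\int_{\lambda/2}^\lambda dz/\Psi(z)$.

If $\Psi$ is regularly varying with index $1+\alpha$, then $\tau(\lambda)\sim(2^\alpha-1)\lambda/(\alpha\Psi(\lambda))$. This gives (R) and the relation for $p$. Conversely, under (R), summing over dyadic intervals gives $\int_\lambda^1dz/\Psi(z)\sim\tau(\lambda)/(2^\alpha-1)$. By the monotone density theorem \cite[Section 1.7]{BGT}, $\Psi$ is then regularly varying with index $1+\alpha$.

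If $0<\sigma^2<\infty$, then $\Psi(z)\sim\sigma^2z^2/2$ by monotone convergence. Condition (U1) follows from $\psi\le A/2$ and dominated convergence.\qed

\noindent\textbf{Proof of Corollary \ref{cor}:}
By Theorem \ref{main} and Proposition \ref{prop}, we need only show that (i) implies $0<\sigma^2<\infty$. Under (i), statement (b) holds with $p(t)\sim c/t$ for some $c\in(0,\infty)$. So $\alpha=1$ and $\lambda\tau(\lambda)\to c$. In particular $\tau$ is finite, and \eqref{ode} gives $\sigma^2>0$. By \eqref{ode} again,
\[
\frac1{2\lambda\tau(\lambda)}=\int_0^1\lambda^{-2}\,\Psi[U_{u\tau(\lambda)}\lambda]\,du .
\]
By \eqref{f1}, $\liminf_{\lambda\to0}U_{u\tau(\lambda)}\lambda(x)/\lambda\ge1/2$ for every $x$ and every $u\in(0,1]$. Fatou's lemma now gives $\sigma^2/8\le1/(2c)$.\qed

\subsection{Proof of Theorem \ref{yag}}

From now on we assume (b). The measures $\mu T_t$ need not be dominated by $\nu$. The next lemma shows that, conditionally on survival, we may behave as if they were.

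\begin{lemma}\label{transfer}
Let $\eps>0$. There are $s_0>0$ and, on an extension of the probability space, a process $(X'_t)_{t\ge s_0}$ with the following properties. It has the transition law of $X$, the state $X'_{s_0}$ is a function of $X_{s_0}$, and the mean measure of each $X'_t$ is at most $2\mu(\phi)\nu$. Moreover, whenever $\mathcal A_t\in\sigma(X_{s_0})$ and $\P_\mu(\mathcal A_t)\to0$,
\[
\limsup_{t\to\infty}\P_{t,\mu}\big(\{X_t\ne X_t'\}\cup\mathcal A_t\big)\le\eps .
\]
\end{lemma}

\pf Choose $s_0$ with $2\hat\mu(d_{s_0})\le\eps$. By the Hahn decomposition, there is a set $B$ such that $\hat\mu Q_{s_0}\le2\pi$ on $B$ and $\hat\mu Q_{s_0}\ge2\pi$ on $B^c$. Then $\hat\mu Q_{s_0}(B^c)\le2(\hat\mu Q_{s_0}-\pi)(B^c)\le\eps$.

By the branching property we may write $X=X'+X''$ after time $s_0$, where $X'$ and $X''$ are conditionally independent and start from $1_BX_{s_0}$ and $1_{B^c}X_{s_0}$. The bound on the mean measure follows from $\nu T_t=\nu$. Put $v=v_{t-s_0}$. When $X_{s_0}(v)<\infty$,
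\[
\P_\mu(X_t=X_t'\ne0\mid X_{s_0})=e^{-X_{s_0}(1_{B^c}v)}\big(1-e^{-X_{s_0}(1_Bv)}\big)\ge e^{-X_{s_0}(v)}X_{s_0}(1_Bv).
\]
By \eqref{ext} and \eqref{lower}, the right side divided by $p(t)$ has lower limit at least $X_{s_0}(1_B\phi)$, almost surely. Apply Fatou's lemma along subsequences on which $1_{\mathcal A_t}\to0$ almost surely. We get
\[
\liminf_{t\to\infty}\P_\mu(X_t=X_t'\ne0,\ \mathcal A_t^c)/p(t)\ge\P_\mu X_{s_0}(1_B\phi)\ge(1-\eps)\mu(\phi).
\]
The lemma now follows from (b).\qed

\noindent\textbf{Proof of Theorem \ref{yag}:}
We already know that $p(t)X_t(\phi)\Rightarrow Z$. We prove that, whenever $f_t\to f$ in $L^1(\nu)$,
\begin{equation}\label{lln}
p(t)\big(X_t(f_t)-\nu(f)X_t(\phi)\big)\Rightarrow0 .
\end{equation}
First let $f_t=f=\phi g$, with $g\ge0$ bounded. Apply \eqref{lap} and Lemma \ref{avg} to $p(t)(\theta_1+\theta_2g)$. This shows that the joint Laplace transform of $p(t)(X_t(\phi),X_t(f))$ converges to that of $(Z,\pi(g)Z)$. So \eqref{lln} holds in this case and, by linearity, for all bounded $g$.

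In general, let $f'=\phi g$ with $g$ bounded. By Lemma \ref{transfer} and Markov's inequality, for all $\eps,u>0$,
\[
\limsup_{t\to\infty}\P_{t,\mu}\big(p(t)X_t(|f_t-f'|)>u\big)\le\eps+2\nu(|f-f'|)/u .
\]
Such functions $f'$ are dense in $L^1(\nu)$, so \eqref{lln} follows. The same bound shows that $\P_{t,\mu}(X_t(|f|)=\infty)\to0$.\qed

\subsection{Proofs of Theorems \ref{clt} and \ref{stable}}

We treat the two theorems together. Condition \eqref{eta} implies (U1). So in both cases $\Psi$ is regularly varying with index $1+\alpha$, by Proposition \ref{prop}. Define $z_t$ by $\Psi(z_t)=p(t)$ in both cases; in Theorem \ref{clt} this means $z_t\sim2/(\sigma^2\sqrt t)$. For $0<s\le\infty$, put
\[
\Lambda_s(\theta)=-\frac{\theta^2}{\sigma^2}\int_0^s\nu(A(\cdot,T_rf))\,dr
\qquad\text{or}\qquad
\Lambda_s(\theta)=\int_0^s\nu\big(\eta\,(-i\theta T_rf)^{1+\alpha}\big)\,dr,
\]
in the settings of Theorems \ref{clt} and \ref{stable} respectively. For $s<\infty$ and $x$ with $T_s|f|(x)<\infty$, put
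\[
C_{s,z}(x)=\int\big(e^{i\theta z\omega(f)}-1-i\theta z\omega(f)\big)L_s(x,d\omega).
\]

\begin{lemma}\label{short}
For fixed $s$ and $\theta$, the function $C_{s,z}/\Psi(z)$ converges in $L^1(\nu)$ as $z\to0$. The $\nu$-integral of the limit is $\Lambda_s(\theta)$.
\end{lemma}

\pf In the setting of Theorem \ref{clt}, this follows from \eqref{var}, the bound $|e^{iu}-1-iu|\le u^2/2$, and dominated convergence.

Consider the setting of Theorem \ref{stable}, and let $g=c_1f^++c_2f^-$ with $c_1,c_2\ge0$. By \eqref{eta} and regular variation, $\psi(\cdot,cz\phi)/\Psi(z)\to\eta(c\phi)^{1+\alpha}$ in $L^1(\nu)$ for each $c>0$. Since $\psi(x,\cdot)$ is monotone and $V_r(zg)/z\to T_rg$, it follows that
\[
\psi(\cdot,V_r(zg))/\Psi(z)\longrightarrow\eta\,(T_rg)^{1+\alpha}
\]
in $dr\,\pi(dx)$-measure on $(0,s)\times E$. The left side is at most a constant times $\psi(\cdot,zT_r|f|)/\Psi(z)$, which converges in $L^1(dr\,\nu(dx))$. So the convergence above also holds in $L^1(dr\,\nu(dx))$. By \eqref{mild},
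\begin{equation}\label{Dlim}
D_s(zg)/\Psi(z)\longrightarrow\int_0^sT_{s-r}\big[\eta\,(T_rg)^{1+\alpha}\big]dr\qquad\text{in }L^1(\nu).
\end{equation}

Every sequence $z\to0$ has a subsequence along which \eqref{Dlim} holds at $\nu$-a.e.\ $x$ for all rational $c_1,c_2$. By convexity it then holds for all $c_1,c_2>0$. Fix such an $x$, and view both sides as functions of $(c_1,c_2)$. The left side is the logarithm of the Laplace transform of a centred infinitely divisible vector $(S^+,S^-)$. Its L\'evy measure is the image of $L_s(x,\cdot)/\Psi(z)$ under $\omega\mapsto z(\omega(f^+),\omega(f^-))$. The right side corresponds in the same way to the integral of $(T_rf^+,T_rf^-)$ against a centred, spectrally positive $(1+\alpha)$-stable random measure (Gaussian if $\alpha=1$), with control measure $\eta(y)T_{s-r}(x,dy)\,dr$.

Convergence of these transforms on the open quadrant implies weak convergence. Indeed, after tilting by $e^{-S^+-S^-}$ the transforms converge near the origin. So the tilted laws converge weakly, and the original laws converge vaguely to a probability law. In particular, the characteristic exponents of $S^+-S^-$ converge:
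\[
C_{s,z}(x)/\Psi(z)\longrightarrow\int_0^sT_{s-r}\big[\eta\,(-i\theta T_rf)^{1+\alpha}\big](x)\,dr .
\]
Finally, $|C_{s,z}|\le c\,D_s(z|f|)$ for a constant $c=c(\theta)$. By \eqref{Dlim}, the convergence therefore holds in $L^1(\nu)$.\qed

\noindent\textbf{Proofs of Theorems \ref{clt} and \ref{stable}:}
Fix $s$, put $t'=t-s$, and write
\[
X_t(f)=M_t+X_{t'}(T_sf).
\]
We have $p(t')\sim p(t)$, $z_{t'}\sim z_t$ and $\{X_t\ne0\}\subset\{X_{t'}\ne0\}$. By (b), the total variation distance between $\P_{t,\mu}$ and $\P_{t',\mu}$ tends to $0$. So we may work under $\P_{t',\mu}$, for which the Markov property at time $t'$ holds.

Let $\epsilon_t=p(t)(X_t(\phi)-X_{t'}(\phi))$. Given $X_{t'}$, the mean of $e^{-c\epsilon_t}$ is $\exp X_{t'}(D_s(cp(t)\phi))$. Since $D_s(cp(t)\phi)/p(t)\to0$ in $L^1(\nu)$, \eqref{lln} shows that this tends to $1$ in probability. Taking $c=1,2$, we see that the conditional mean of $(e^{-\epsilon_t}-1)^2$ tends to $0$. So $\epsilon_t\to0$ in probability.

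The event $\{X_{t'}(T_s|f|)<\infty\}$ has probability tending to one. On it, the conditional mean of $e^{i\theta z_tM_t}$ is $\exp X_{t'}(C_{s,z_t})$, which has modulus at most one. By Lemma \ref{short} and \eqref{lln},
\[
X_{t'}(C_{s,z_t})-\Lambda_s(\theta)\,p(t)X_{t'}(\phi)\longrightarrow0\quad\text{in probability.}
\]
Therefore
\begin{align}
\lim_{t\to\infty}\P_{t,\mu}\,e^{i\theta_1p(t)X_t(\phi)+i\theta z_tM_t}&=\E\,e^{Z(i\theta_1+\Lambda_s(\theta))},\label{cf1}\\
\limsup_{t\to\infty}\big|\P_{t,\mu}\,e^{i\theta z_tX_t(f)}\big|&\le\E\,e^{Z\,\mathrm{Re}\,\Lambda_s(\theta)}.\label{cf2}
\end{align}

In the two divergent cases, $\mathrm{Re}\,\Lambda_s(\theta)\to-\infty$ as $s\to\infty$, for every $\theta\ne0$. Since $Z>0$, \eqref{cf2} shows that the characteristic function of $z_tX_t(f)$ tends to zero at every $\theta\ne0$. Hence $z_t|X_t(f)|\to\infty$ in probability.

In the two convergent cases, $\Lambda_s\to\Lambda_\infty$. It remains to prove that, for each $u>0$,
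\begin{equation}\label{rest}
\lim_{s\to\infty}\limsup_{t\to\infty}\P_{t,\mu}\big(z_t|X_t(T_sf)|>2u\big)=0 .
\end{equation}
Put $g=T_sf$ and apply Lemma \ref{transfer} with $\mathcal A_t=\{z_tX'_{s_0}(T_{t-s_0}|g|)>u\}$. These events satisfy $\P_\mu(\mathcal A_t)\le2\mu(\phi)z_t\nu(|f|)/u\to0$. Let $R_t=X_t'(g)-X'_{s_0}(T_{t-s_0}g)$. The inner upper limit in \eqref{rest} is then at most
\[
\eps+\limsup_{t\to\infty}\frac{\P_\mu(z_t|R_t|>u)}{\mu(\phi)\Psi(z_t)} .
\]
In the setting of Theorem \ref{clt}, \eqref{var} gives
\[
\P_\mu R_t^2\le2\mu(\phi)\int_s^\infty\nu(A(\cdot,T_rf))\,dr ,
\]
and $z_t^2/\Psi(z_t)\to2/\sigma^2$. In the setting of Theorem \ref{stable}(i), Lemma \ref{vbe} gives
\[
\frac{\P_\mu G(z_tR_t)}{\mu(\phi)\Psi(z_t)}\le\frac8{\Psi(z_t)}\int_s^\infty\nu\big(\psi(\cdot,z_t|T_rf|)\big)\,dr\longrightarrow8\int_s^\infty\nu\big(\eta|T_rf|^{1+\alpha}\big)\,dr .
\]
In both cases the bound is the tail of a convergent integral and does not depend on $\eps$. So Markov's inequality gives \eqref{rest}.

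By \eqref{cf1} and \eqref{rest}, the pair $(p(t)X_t(\phi),z_tX_t(f))$ converges to the law with characteristic function $\E e^{Z(i\theta_1+\Lambda_\infty(\theta))}$. This is the law stated in Theorem \ref{stable}(i). In the setting of Theorem \ref{clt}, multiply both coordinates by $\sigma^2/2$ and put $Y=\sigma^2Z/2$ to obtain the stated limit.\qed

\end{document}
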